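\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\one{{\mathbf 1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{On Local Minimizers of the Squared Stress\\ in the True Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the squared stress problem (SS) of recovering $n$ points in $\R^k$ from all their pairwise distances. It is known that (SS) may have local non-global minimizers when $k$ is the true dimension of the data, and that they disappear when one more dimension is used. We show that no extra dimension is needed if one point at a time may be moved to its best position. A configuration is globally optimal if and only if no such move improves it. At any local non-global minimizer, some point sits at a nondegenerate local non-global minimizer of its own subproblem, where the Hessian of the Lagrangian has exactly one negative eigenvalue. Our main result is a global error bound: the stress of every configuration is at most $225k^3n$ times the sum of the decreases offered by the $n$ one-point moves. Consequently, greedy or randomized block coordinate descent converges linearly to a global minimizer from every starting point, at a rate depending only on $n$ and $k$. For arbitrary dissimilarities, a configuration that no one-point move improves is within a factor $O(k^6n^2)$ of optimal. The powers of $n$ in the error bound and in this factor cannot be lowered.
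\end{abstract}

\section{Introduction}
We study the following problem of multidimensional scaling:
\begin{equation}\label{SS}\tag{SS}
\min_{Z\in\R^{n\times k}} f(Z):=\frac14\sum_{i<j}\left(\|z_i-z_j\|^2-\delta_{ij}\right)^2,
\end{equation}
where $n\ge2$, $z_1^T,\dots,z_n^T$ are the rows of $Z$, and $\delta_{ij}=\delta_{ji}\in\R$ are given. The function $f$ is the squared stress of Takane, Young and de Leeuw \cite{TYL}. We call the data \emph{exact} if $\delta_{ij}=\|z_i^*-z_j^*\|^2$ for some $Z_*\in\R^{n\times k}$. The affine dimension $\ell\le k$ of the points $z_i^*$ is the \emph{true dimension}. No general position is assumed.

Problem \eqref{SS} is the basic model of sensor network localization and molecular conformation. With exact data it can be solved by an eigenvalue decomposition. It is nevertheless the standard test case for understanding descent methods on $f$, which remain available when the spectral method is not.

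Local minimizers of \eqref{SS} with exact data have a long history. Malone and Trosset \cite{MT} and Parhizkar \cite{Par} asked whether they are all global when $k=\ell$. Song et al.\ \cite{SGJ} and Criscitiello et al.\ \cite{CMRB} gave counterexamples. The positive results that followed enlarge the dimension. All second-order stationary points are global if $k\gtrsim\ell+\sqrt{\ell n}$ \cite{CMRB}, if $k\ge2(\ell+1)$ \cite{Cri}, and finally, by a theorem of Yan and Zhao \cite{YZ}, if $k\ge\ell+1$. The last bound is best possible.

These results leave the true dimension open. There, spurious points are known to be absent when $n\le\ell+1$ \cite{SGJ}, and linear convergence is known from a suitable initialization; see the survey in \cite[Section 2]{CMRB}. Coordinate descent has been used for decades \cite{TYL,Par,DPRV,AAB}, but the guarantees known to us concern only stationarity. Song et al.\ \cite{SGJ} single out the characterization of the local non-global minimizers as the step needed to design efficient methods that avoid convex relaxation. We therefore ask:
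\begin{quote}
What distinguishes the local non-global minimizers of \eqref{SS} when $k=\ell$? Is there a descent method that stays in the true dimension and reaches a global minimizer efficiently from every starting point?
\end{quote}

Our goal is to answer both questions. Fixing all points but $z_i$ gives the \emph{one-point subproblem}. We call the replacement of $z_i$ by a global minimizer of this subproblem a \emph{relocation}, and we write
\[
\gamma_i(Z):=f(Z)-\min_{z\in\R^k}f(z_1,\dots,z_{i-1},z,z_{i+1},\dots,z_n),\qquad
\Gamma(Z):=\sum_{i=1}^n\gamma_i(Z).
\]
The subproblem is a generalized trust region subproblem, and so it can be solved globally \cite{More,BSL}. Local non-global minimizers of such problems were studied by Mart\'inez \cite{Mar} and by Wang and Xia \cite{WX}, and for two homogeneous quadratic constraints by Song, Liu and Xia \cite{SLX}.

We follow the approach of \cite{SLX}. It separates local from global minimizers by the inertia of the Hessian of the Lagrangian. It obtains test vectors by intersecting subspaces whose dimensions force them to meet, and it excludes degeneracy by expanding along feasible curves. The difficulty here is that \eqref{SS} couples $n$ subproblems, and blockwise optimality normally says nothing about global optimality. We overcome it by a dimension count at the point with the smallest multiplier. Yan and Zhao \cite{YZ} list a row-wise rank--nullity argument and a positivity property of the stress among their tools, so this step is related to their work. They use the spare dimension and second-order stationarity. We have no spare dimension, and we treat arbitrary, nonstationary configurations.

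The main contributions are as follows.
\begin{enumerate}
\item[-] For exact data, $f(Z)\le225k^3n\,\Gamma(Z)$ for every $Z$. (Section \ref{s:bound})
\item[-] A configuration is globally optimal if and only if it is stationary and $n$ explicit $k\times k$ matrices are positive semidefinite. At any local non-global minimizer, one of these matrices has exactly one negative eigenvalue. (Section \ref{s:bound})
\item[-] From any starting point, $O(k^3n^2\log(1/\epsilon))$ greedy or random relocations reduce $f$ by the factor $\epsilon$. The bound does not involve the conditioning of $Z_*$, and it also holds when $k>\ell$. (Section \ref{s:app})
\item[-] For arbitrary data, $\Gamma(Z)=0$ implies $f(Z)=O(k^6n^2)\inf f$. (Section \ref{s:app})
\item[-] The powers of $n$ in the first and the fourth statements are optimal. (Section \ref{s:ex})
\end{enumerate}
All results concern complete data with equal weights.

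{\bf Notations.} We write $\one$ for the vector of ones, $e_i$ for the $i$th unit vector, $\|\cdot\|$ for the Euclidean or Frobenius norm, and $\langle A,B\rangle=\tr(A^TB)$. A configuration is \emph{centered} if $Z^T\one=0$. Throughout, $\nu:=n/(n-1)$.

\section{Preliminaries}
In this section we collect three elementary facts. Given $Z$, define the symmetric \emph{stress matrix} $S$ by
\[
S_{ij}=\tfrac12\left(\delta_{ij}-\|z_i-z_j\|^2\right)\quad(i\ne j),\qquad S_{ii}=s_i:=-\sum_{j\ne i}S_{ij},
\]
and let $D=\diag(s_1,\dots,s_n)$. Then $S\one=0$ and
\begin{equation}\label{fS}
2f(Z)=\|S\|^2-\|D\|^2,\qquad s_i^2\le(n-1)\sum_{j\neq i}S_{ij}^2\le nf(Z).
\end{equation}
Let $g_i^T$ be the $i$th row of $SZ$. We also define
\[
m_i=\frac1{n-1}\sum_{j\ne i}z_j,\qquad \hat z_i=z_i-m_i,\qquad
C_i=\sum_{j\ne i}(z_j-m_i)(z_j-m_i)^T,\qquad G_i=s_iI+C_i .
\]
The quantities $f,\gamma_i,S,g_i,\hat z_i,C_i,G_i$ do not change when $Z$ is translated. If $Z$ is centered and $C:=Z^TZ$, then
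\begin{equation}\label{cent}
\hat z_i=\nu z_i,\qquad C_i=C-\nu z_iz_i^T .
\end{equation}

The first fact is the classical relation between distances and inner products.

\begin{lemma}\label{l:gram}
Suppose that the data are exact. If $\one^Tx=0$, then
\[
x^T(S-D)x=\|Z^Tx\|^2-\|Z_*^Tx\|^2 .
\]
Hence $\Pi(S-D)\Pi=\Pi(ZZ^T-Z_*Z_*^T)\Pi$ for every orthogonal projector $\Pi$ with $\Pi\one=0$.
\end{lemma}
\begin{proof}
Expanding the squares and using $\one^Tx=0$ gives $\sum_{i,j}x_ix_j\|z_i-z_j\|^2=-2\|Z^Tx\|^2$. The same holds for $Z_*$.
\end{proof}

The next two lemmas hold for arbitrary data.

\begin{lemma}\label{l:exp}
Let $\alpha_i(h):=\hat z_i^Th+\frac12\|h\|^2$ for $h\in\R^k$. Replacing $z_i$ by $z_i+h$ increases $s_i$ by $(n-1)\alpha_i(h)$, and it increases $f$ by
\begin{equation}\label{psi}
\psi_i(h):=2g_i^Th+h^TG_ih+(n-1)\alpha_i(h)^2 .
\end{equation}
\end{lemma}
\begin{proof}
For $j\ne i$, the entry $S_{ij}$ decreases by
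\[
\eta_j=(z_i-z_j)^Th+\tfrac12\|h\|^2=\alpha_i(h)-(z_j-m_i)^Th .
\]
Since $\sum_{j\ne i}(z_j-m_i)=0$, we have $\sum_{j\ne i}\eta_j=(n-1)\alpha_i(h)$ and $\sum_{j\ne i}\eta_j^2=h^TC_ih+(n-1)\alpha_i(h)^2$. Moreover, $-2\sum_{j\ne i}S_{ij}\eta_j=2g_i^Th+s_i\|h\|^2$. Adding the last two identities gives \eqref{psi}.
\end{proof}

Introducing the variable $t=\|z_i-m_i\|^2$ turns the one-point subproblem into the minimization of a quadratic function under one quadratic equation. Its Lagrange multiplier is $s_i$, and $2G_i$ is the Hessian of the Lagrangian with respect to $z_i$. The following condition is thus a case of Mor\'e's theorem \cite{More}. We include a direct proof.

\begin{lemma}\label{l:glob}
The function $\psi_i$ attains its minimum. The origin is a global minimizer of $\psi_i$ if and only if $g_i=0$ and $G_i\succeq0$.
\end{lemma}
\begin{proof}
The function is coercive, and sufficiency is clear from \eqref{psi}. Let the origin be a global minimizer. Then $g_i=0$. If $\hat z_i=0$, the Hessian of $\psi_i$ at the origin is $2G_i$, so $G_i\succeq0$. Otherwise, let $w$ be a unit vector with $\hat z_i^Tw\ne0$, and let $h=-2(\hat z_i^Tw)w$. Then $\alpha_i(h)=0$, and $\psi_i(h)\ge0$ gives $w^TG_iw\ge0$. Such vectors $w$ are dense in the unit sphere.
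\end{proof}

\section{Minimizers of the one-point subproblem}
In this section the data are arbitrary. We first describe the local non-global minimizers of the subproblem. We then compare an arbitrary position of a point with its best position.

\subsection{Local non-global minimizers}
The following is the counterpart of the main results of \cite{WX,SLX} for our subproblem. The proof is theirs, and it is short in the present form.

\begin{lemma}\label{l:lng}
Suppose that the origin is a local non-global minimizer of $\psi_i$. Then $G_i$ has exactly one negative eigenvalue, and $\nabla^2\psi_i(0)\succ0$.
\end{lemma}
\begin{proof}
We have $g_i=0$ and $\frac12\nabla^2\psi_i(0)=G_i+(n-1)\hat z_i\hat z_i^T\succeq0$. Hence $G_i$ has at most one negative eigenvalue. By Lemma \ref{l:glob} it has one. Let $w$ be a corresponding unit eigenvector, and note that $\hat z_i^Tw\ne0$.

Suppose, on the contrary, that $\nabla^2\psi_i(0)v=0$ for a unit vector $v$. Then
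\[
\psi_i(tv)=(n-1)(\hat z_i^Tv)t^3+O(t^4).
\]
Local optimality forces $\hat z_i^Tv=0$. Therefore $G_iv=0$ and $v^Tw=0$. The equation $\alpha_i(tv+\sigma w)=0$ reads $2\sigma\hat z_i^Tw+\sigma^2+t^2=0$. For small $t\ne0$ it has a solution $\sigma(t)\ne0$ that tends to $0$ with $t$. Then $\psi_i(tv+\sigma(t)w)=\sigma(t)^2w^TG_iw<0$, a contradiction.
\end{proof}

\subsection{Comparison with the global minimizer}\label{s:comp}
Let $Z$ be any configuration. For each $i$, choose a global minimizer $z_i'$ of the $i$th subproblem at $Z$. Let $s_i'$ be the value of $s_i$ after $z_i$ alone has been replaced by $z_i'$. Define
\[
G_i'=s_i'I+C_i,\qquad h_i=z_i-z_i',\qquad \varepsilon_i=s_i-s_i' .
\]

\begin{lemma}\label{l:comp}
For every $i$, we have $G_i'\succeq0$, $(s_i')^2\le nf(Z)$, and
\begin{equation}\label{gain}
\gamma_i=h_i^TG_i'h_i+\frac{\varepsilon_i^2}{n-1},\qquad g_i=G_i'h_i+\varepsilon_i\hat z_i .
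\end{equation}
For all $y\in\R^k$ and $c\in\R$,
\begin{equation}\label{CS}
\left(h_i^TG_i'y+\varepsilon_ic\right)^2\le\gamma_i\left(y^TG_i'y+(n-1)c^2\right).
\end{equation}
If $Z$ is centered, then
\begin{equation}\label{grad}
(g_i^Ty)^2\le\gamma_i\left(s_i'\|y\|^2+\|Zy\|^2+n(z_i^Ty)^2\right).
\end{equation}
\end{lemma}
\begin{proof}
The relocation changes neither $m_i$ nor $C_i$, and it does not increase $f$. So the first two claims follow from Lemma \ref{l:glob} and \eqref{fS}.

Apply Lemma \ref{l:exp} at the relocated configuration. Moving $z_i'$ by $h$ increases $f$ by $h^TG_i'h+(n-1)\alpha(h)^2$, where $\alpha(h)=(z_i'-m_i)^Th+\frac12\|h\|^2$, and we have $\varepsilon_i=(n-1)\alpha(h_i)$. At $h=h_i$ this function has value $\gamma_i$ and gradient $2g_i$. Since $\nabla\alpha(h_i)=\hat z_i$, we obtain \eqref{gain}.

Inequality \eqref{CS} is the Cauchy--Schwarz inequality. Taking $c=\nu z_i^Ty$ and using \eqref{cent} gives \eqref{grad}.
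\end{proof}

\section{Optimality conditions for \eqref{SS}}
We first bound the multipliers from below. We then derive the error bound and a necessary and sufficient condition for global optimality. The data are exact until Corollary \ref{c:noise}, and we keep the notation of Section \ref{s:comp}.

\subsection{A lower bound on the multipliers}
The following lemma is the only place where we use that $Z_*$ has no more columns than $Z$.

\begin{lemma}\label{l:key}
For every configuration and every $j$, it holds that $s_j'\ge-3\sqrt{n\Gamma}$ and $s_j\ge-4\sqrt{n\Gamma}$.
\end{lemma}
\begin{proof}
By \eqref{gain} we have $|\varepsilon_j|\le\sqrt{n\Gamma}$, so the second claim follows from the first. Assume that $Z$ is centered. Let $i$ minimize $s_j'$ over $j$, and suppose that $\mu:=-s_i'>0$. Put
\[
\beta_j=s_j'+\mu\ge0,\qquad H=C-\mu I .
\]
Then $\beta_i=0$. By \eqref{cent} and Lemma \ref{l:comp},
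\begin{equation}\label{Gj}
G_j'=H+\beta_jI-\nu z_jz_j^T\succeq0\qquad(j=1,\dots,n).
\end{equation}
In particular, $H\succeq0$. We divide the rest of the proof into three steps.

{\it Step 1: the test vector.} For $(y,\theta)\in\R^k\times\R$, define
\[
p=Zy,\qquad b=p-\frac\theta n\one,\qquad x=b+\theta e_i,\qquad w=b+2\theta e_i .
\]
Then $\one^Tx=0$. The system $Z_*^Tx=0$ has $k$ homogeneous linear equations in the $k+1$ unknowns $(y,\theta)$. Fix a nonzero solution. Since
\[
\|b\|^2=y^TCy+\theta^2/n\ge\mu\|y\|^2+\theta^2/n>0,
\]
we may scale it so that $\|b\|=1$. Then $\mu\|y\|^2\le1$.

Lemma \ref{l:gram} gives $x^TSx=x^TDx+\|Z^Tx\|^2$. As $Sb=SZy$, we have
\[
x^TSx=\sum_jw_jg_j^Ty+\theta^2s_i,\qquad x^TDx=\sum_jw_js_jb_j+\theta^2s_i .
\]
Substitute $s_j=s_j'+\varepsilon_j$ and $g_j=G_j'h_j+\nu\varepsilon_jz_j$. This yields
\begin{equation}\label{id}
\|Z^Tx\|^2+\sum_jw_js_j'b_j=\sum_jw_j\left(h_j^TG_j'y+\varepsilon_jc_j\right),
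\qquad c_j:=\nu p_j-b_j=\frac{p_j}{n-1}+\frac\theta n .
\end{equation}

{\it Step 2: the left side of \eqref{id}.} Define
\[
M_j=y^THy+\beta_j\|y\|^2+\frac{\theta^2}n,\qquad
q=\sum_jb_j^2M_j=y^THy+\frac{\theta^2}n+\|y\|^2\sum_j\beta_jb_j^2 .
\]
We have $Z^Tx=Cy+\theta z_i$. Using $s_j'=\beta_j-\mu$ and $\beta_i=0$, the left side of \eqref{id} equals
\begin{align*}
&\|Cy+\theta z_i\|^2-\mu\left(y^TCy+2\theta z_i^Ty-\frac{\theta^2}n\right)+\sum_j\beta_jb_j^2\\
&\qquad=\|Hy+\theta z_i\|^2+\mu\,y^THy+\frac{\mu\theta^2}n+\sum_j\beta_jb_j^2 .
\end{align*}
Since $\mu\|y\|^2\le1$, this is at least $\mu q$.

{\it Step 3: the right side of \eqref{id}.} By \eqref{Gj}, $M_j=y^TG_j'y+\nu p_j^2+\theta^2/n$. The Cauchy--Schwarz inequality gives
\begin{align*}
b_j^2&\le\left(\nu p_j^2+\frac{\theta^2}n\right)\left(\frac1\nu+\frac1n\right)=\nu p_j^2+\frac{\theta^2}n,\\
c_j^2&\le\left(\nu p_j^2+\frac{\theta^2}n\right)\left(\frac1{n(n-1)}+\frac1n\right)=\frac1{n-1}\left(\nu p_j^2+\frac{\theta^2}n\right).
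\end{align*}
The first line shows that $b_j^2\le M_j$, and hence
\begin{equation}\label{q}
q\ge\sum_jb_j^4\ge\frac1n .
\end{equation}
The second line and \eqref{CS} show that $|h_j^TG_j'y+\varepsilon_jc_j|\le\sqrt{\gamma_jM_j}$. Also, $M_i\le q$ and $\theta^2\le nq$. The right side of \eqref{id} is therefore at most
\[
\sum_j|b_j|\sqrt{\gamma_jM_j}+2|\theta|\sqrt{\gamma_iM_i}\le\sqrt{\Gamma q}+2q\sqrt{n\Gamma}\le3q\sqrt{n\Gamma},
\]
where the last inequality follows from \eqref{q}. Comparing with Step 2 and dividing by $q>0$, we obtain $\mu\le3\sqrt{n\Gamma}$.
\end{proof}

\subsection{A global error bound and a necessary and sufficient condition}\label{s:bound}

\begin{theorem}\label{t:main}
Suppose that the data are exact. Then, for every $Z\in\R^{n\times k}$,
\begin{equation}\label{EB}
f(Z)\le K\,\Gamma(Z),\qquad K:=225k^3n .
\end{equation}
\end{theorem}
\begin{proof}
Assume that $Z$ is centered. Fix any $u>0$ with $u^2\ge n\Gamma$, and put
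\[
F=\sqrt{f(Z)},\qquad U=k^{3/2}u,\qquad \tau=u\sqrt{k/n} .
\]
It suffices to prove that $F\le15U$. By Lemma \ref{l:key}, \eqref{fS} and Lemma \ref{l:comp},
\begin{equation}\label{sb}
-4u\le s_j\le\sqrt n\,F,\qquad s_j'\le\sqrt n\,F\qquad(j=1,\dots,n).
\end{equation}

Let $v_1,\dots,v_r$ be orthonormal eigenvectors of $ZZ^T$ for its eigenvalues larger than $\tau$. Then $r\le\min\{k,n\}$, $\one^Tv_a=0$, and $v_a=Zy_a$ with $\|y_a\|^2\le1/\tau$. Let $P$ be the orthogonal projector onto ${\rm span}\{\one,v_1,\dots,v_r\}$, and let $\Pi=I-P$. Define the positive semidefinite matrices
\[
V=\Pi ZZ^T\Pi,\qquad W=\Pi Z_*Z_*^T\Pi .
\]
Then $\tr V\le k\tau=U/\sqrt n$. By Lemma \ref{l:gram},
\begin{equation}\label{block}
\Pi S\Pi=\Pi D\Pi+V-W .
\end{equation}

First, we bound $E:=\|SP\|$. Since $S\one=0$, it follows from \eqref{grad} and \eqref{sb} that
\[
E^2=\sum_j\sum_{a=1}^r(g_j^Ty_a)^2
\le\sum_j\gamma_j\left(\frac{k\sqrt n\,F}\tau+r+n\sum_{a=1}^r(v_a)_j^2\right)
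\le\frac{u^2}n\left(\frac{k\sqrt n\,F}\tau+2n\right).
\]
The right side equals $\sqrt k\,uF+2u^2$. Thus
\begin{equation}\label{E}
kE^2\le UF+2U^2 .
\end{equation}

Second, we bound $\rho:=\tr W$. Taking traces in \eqref{block} and using $\tr S=\tr D$ gives
\[
\rho=\tr V-\sum_js_jP_{jj}+\tr(PS).
\]
Here $\tr P\le k+1$ and $\tr(PS)=\sum_av_a^TSv_a\le\sqrt k\,E$. By \eqref{sb},
\begin{equation}\label{rho}
\rho\le U+4(k+1)u+\sqrt k\,E\le9U+\sqrt k\,E .
\end{equation}

Finally, we bound $F$. We have $\|S\|^2\le2E^2+\|\Pi S\Pi\|^2$ and $\|\Pi D\Pi\|\le\|D\|$. As $V$ and $W$ are positive semidefinite, $\|V-W\|^2\le(\tr V)^2+\rho^2$. It then follows from \eqref{fS}, \eqref{block} and \eqref{sb} that
\begin{align*}
2F^2=\|S\|^2-\|D\|^2&\le2E^2+2\langle D,V\rangle-2\langle D,W\rangle+\|V-W\|^2\\
&\le2E^2+2UF+8u\rho+U^2+\rho^2 .
\end{align*}
By \eqref{rho},
\[
8u\rho+\rho^2\le(\rho+4u)^2\le(13U+\sqrt k\,E)^2\le338U^2+2kE^2 .
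\]
Together with \eqref{E}, this gives $2F^2\le6UF+347U^2$. If $F>15U$, then $2F(F-3U)>360U^2$, a contradiction.
\end{proof}

We can now answer the first question of the introduction.

\begin{theorem}\label{t:char}
Suppose that the data are exact. The following statements are equivalent.
\begin{enumerate}
\item[(i)] $Z$ is a global minimizer of \eqref{SS}.
\item[(ii)] No relocation of a single point decreases $f$.
\item[(iii)] $SZ=0$ and $G_i\succeq0$ for $i=1,\dots,n$.
\end{enumerate}
Moreover, a local minimizer $Z$ of \eqref{SS} is non-global if and only if $G_i$ has exactly one negative eigenvalue for some $i$. For any such $i$, the point $z_i$ is a local non-global minimizer of its subproblem, at which the standard second-order sufficient condition holds.
\end{theorem}
\begin{proof}
Clearly (i) implies (ii), and Theorem \ref{t:main} gives the converse. Statements (ii) and (iii) are equivalent by Lemma \ref{l:glob}.

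Let $Z$ be a local minimizer. Then $SZ=0$, and the origin is a local minimizer of every $\psi_i$. By the equivalence just proved, $Z$ is non-global if and only if $G_i\not\succeq0$ for some $i$. Lemmas \ref{l:glob} and \ref{l:lng} complete the proof.
\end{proof}

\subsection{Applications}\label{s:app}
The first application answers the second question. Consider the method that, at each iteration, selects an index $i$ and relocates $z_i$. It uses only the data $\delta_{ij}$ and never leaves $\R^k$. One iteration forms $g_i$, $G_i$ and $\hat z_i$ in $O(nk^2)$ operations and then solves a generalized trust region subproblem in $k+1$ variables.

\begin{corollary}\label{c:alg}
Suppose that the data are exact. Let $Z^0\in\R^{n\times k}$ be arbitrary, and let $\kappa=1-1/(225k^3n^2)$.
\begin{enumerate}
\item[(i)] If $i$ maximizes $\gamma_i(Z^t)$, then $f(Z^t)\le\kappa^tf(Z^0)$.
\item[(ii)] If $i$ is drawn uniformly and independently at each iteration, then $\mathbb E f(Z^t)\le\kappa^tf(Z^0)$.
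\item[(iii)] Suppose that the indices are visited cyclically, and a relocation is accepted only if it gives $f(Z^{t+1})\le\kappa f(Z^t)$. Then $f(Z^{nt})\le\kappa^tf(Z^0)$.
\end{enumerate}
Furthermore, $\|ZZ^T-Z_*Z_*^T\|^2\le2f(Z)$ for centered $Z$ and $Z_*$. So the Gram matrices of the centered iterates converge linearly as well (in mean square, in case (ii)).
\end{corollary}
\begin{proof}
By \eqref{EB}, the average of the $\gamma_i$ is at least $(1-\kappa)f$. This gives (i) and (ii). In (iii), a sweep with no accepted relocation would leave the configuration unchanged and so contradict the same bound. The last inequality follows from \eqref{fS} and Lemma \ref{l:gram} with $\Pi=I-\one\one^T/n$.
\end{proof}

The rule in (i) is the maximum block improvement rule of \cite{CHLZ}. For a general nonconvex function it is only known to produce blockwise optimal limit points.

The second application drops the assumption that the data are exact.

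\begin{corollary}\label{c:noise}
Let the data be arbitrary, let $f^*=\inf f$, and let $K$ be any constant for which \eqref{EB} holds for all exact data with the given $n$ and $k$. Put $\phi=(128K^2+2)f^*$. Then
\begin{equation}\label{noisy}
f(Z)\le4K\,\Gamma(Z)+\phi\qquad\text{for all }Z .
\end{equation}
In particular, $\Gamma(Z)=0$ implies $f(Z)=O(k^6n^2)f^*$. Under rule (i) or (ii) of Corollary \ref{c:alg},
\[
\mathbb E f(Z^t)\le\phi+\left(1-\frac1{4Kn}\right)^tf(Z^0).
\]
\end{corollary}
\begin{proof}
Fix any $Z_*\in\R^{n\times k}$, and write $\bar f=f(Z_*)$. Let $f_0$, $\gamma_i^0$ and $\Gamma_0$ refer to the exact data generated by $Z_*$, evaluated at $Z$. The off-diagonal part of the $i$th row of $S$ is $a_i+\xi_i$, where $a_i$ is the corresponding row for the exact data and $\xi_i$ does not depend on $Z$. We have $\sum_i\|a_i\|^2=2f_0$ and $\sum_i\|\xi_i\|^2=2\bar f$.

Relocating $z_i$ optimally for the exact data changes $a_i$ to some $a_i'$ with $\|a_i'\|\le\|a_i\|$. Hence
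\[
\gamma_i\ge\|a_i+\xi_i\|^2-\|a_i'+\xi_i\|^2\ge\gamma_i^0-4\|\xi_i\|\,\|a_i\| .
\]
Summing over $i$ gives $\Gamma_0\le\Gamma+8\sqrt{f_0\bar f}$. By \eqref{EB},
\[
f_0\le K\Gamma+8K\sqrt{f_0\bar f}\le K\Gamma+\tfrac12f_0+32K^2\bar f .
\]
Therefore $f\le2f_0+2\bar f\le4K\Gamma+(128K^2+2)\bar f$. Taking the infimum over $Z_*$ proves \eqref{noisy}. Under either rule, the expected decrease in one iteration is at least $\Gamma/n\ge(f-\phi)/(4Kn)$, which gives the last claim.
\end{proof}

\section{Discussion and examples}\label{s:ex}
In this section we examine how far the above results can be improved. First, the one-point moves must be allowed to be long. The following example is of the kind given in \cite{SGJ,CMRB}.

\begin{example}
Let $k=1$, $n\ge7$, $Z_*=(1,-1,0,\dots,0)^T$ and $Z=(1,1,0,\dots,0)^T$. The only nonzero off-diagonal entries of $S$ are $S_{12}=S_{21}=2$, and $SZ=0$. The second-order term of $f(Z+h)$ is
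\[
\left(\frac{n-2}2-2\right)(h_1-h_2)^2+2\sum_{j\ge3}\left(h_j-\frac{h_1+h_2}2\right)^2 ,
\]
which is positive unless $h$ is a translation. So $Z$ is a local minimizer, and $f(Z)=4$. As Theorem \ref{t:char} predicts, $G_1=-1-1/(n-1)$ is negative. Relocating $z_1$ to $-1$ gives a global minimizer.
\end{example}

Next, we consider the dependence on $n$.

\begin{observation}
For $k=1$, neither the order $n$ of the constant in \eqref{EB} nor the order $n^2$ of the factor in Corollary \ref{c:noise} can be lowered.
\end{observation}

\begin{example}
Let $k=1$, and let $n$ be a multiple of $4$. Choose $a,b\in\{-1,1\}^n$ so that $(a_i,b_i)$ takes each of its four values $n/4$ times. Let
\[
\delta_{ij}=(a_i-a_j)^2+\frac1n(b_i-b_j)^2,\qquad Z=\sigma b,\qquad \sigma^2=\frac12+\frac1n .
\]
Then $S_{ij}=\frac12-a_ia_j+\frac12b_ib_j$ for $i\ne j$, and this expression vanishes for $i=j$. Since $\one$, $a$ and $b$ are mutually orthogonal, we obtain
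\[
s_i=-\frac n2,\qquad SZ=0,\qquad G_i=1-\nu\sigma^2\ge0,\qquad f(Z)=\frac{3n^2}4 .
\]
Thus $\Gamma(Z)=0$ by Lemma \ref{l:glob}, whereas $f^*\le f(a)=1$. The factor in Corollary \ref{c:noise} is therefore at least $3n^2/4$. By \eqref{noisy}, every constant $K$ that is valid in \eqref{EB} satisfies $128K^2+2\ge3n^2/4$.
\end{example}

This example also shows that Theorem \ref{t:char} fails if the true dimension exceeds $k$ by one, even when the additional coordinate is small.

\begin{remark}
We do not claim that the iteration count in Corollary \ref{c:alg} is optimal. We also prove nothing about the cyclic rule without an acceptance test. Under that rule a point may move far while $f$ barely decreases, and \eqref{EB} does not control the rest of the sweep.
\end{remark}

Lemma \ref{l:key} is free of $k$. The factor $k^3$ enters only through the trace estimates in the proof of Theorem \ref{t:main}. This suggests the following.

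\begin{conjecture}
For exact data, $f(Z)\le c\,n\,\Gamma(Z)$ holds with an absolute constant $c$.
\end{conjecture}

\section{Conclusions}
In the true dimension, the squared stress has local non-global minimizers even for complete and exact data. Earlier guarantees removed them by adding dimensions. We have shown that each of them can be traced to a single point, which sits at a local non-global minimizer of its own subproblem. This gives a necessary and sufficient condition for global optimality. Its quantitative form is a global error bound with the optimal power of $n$. As an application, relocating one point at a time reaches a global minimizer at a linear rate from every starting point, without lifting or convex relaxation. For arbitrary dissimilarities, the worst ratio between a one-point optimal value and the optimal value is $O(k^6n^2)$, and it is of order exactly $n^2$ on the line. The dependence on $k$, unequal weights and incomplete data remain open.

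\end{document}
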